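\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\D{\mathbb D}
\newcommand\K{\mathcal K}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Gaussian curvature of minimal graphs with prescribed slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be the Gaussian curvature of a minimal graph over the unit disk at the point above the center, and let $1/W$ be the vertical component of the upward unit normal there. Kalaj and Melentijevi\'c proved that $|\K|<\pi^2/2$, and Kalaj and Zhu that $W^2|\K|<\pi^2/2$. We prove that
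\[
W^2|\K|<\frac{\pi^2}{4}+\Big(\frac{\pi^2}{2}+1\Big)\frac1{W^2}-\Big(\frac{\pi^2}{4}+1\Big)\frac1{W^3}.
\]
The right-hand side decreases from $\pi^2/2$ to $\pi^2/4$, and each of its three coefficients is optimal, given the preceding ones. For $W$ near $1$ we find the best bound exactly: it comes from the Scherk type surface over a right kite. For large $W$, in contrast, no extremal quadrilateral has an axis of symmetry.

\medskip
\noindent{\bf Keywords} Minimal graph, Gaussian curvature, harmonic mapping, Scherk surface

\noindent{\bf MSC (2020):} 53A10, 31A05, 30C62
\end{abstract}

\maketitle

\section{Introduction and the main result}

Let $F$ be a $C^2$ solution of the minimal surface equation
\[
(1+F_v^2)F_{uu}-2F_uF_vF_{uv}+(1+F_u^2)F_{vv}=0
\]
in a disk of radius $R$, and let $\xi$ be the point of its graph $S$ above the center. We are interested in the relation between the two numbers
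\[
W=\sqrt{1+F_u^2+F_v^2},\qquad \K=\frac{F_{uu}F_{vv}-F_{uv}^2}{W^4},
\]
both evaluated at the center. We call $W$ the \emph{slope} of $S$; the number $\K$ is the Gaussian curvature at $\xi$.

In 1952 Heinz \cite{HEINZ} showed that $R^2|\K|$ is bounded by an absolute constant, and a year later E.~Hopf \cite{HOPF} showed the same for $R^2W^2|\K|$. By a comparison with Scherk's surface, Finn and Osserman \cite{FO} found the best constant $\pi^2/2$ in the case $W=1$. Nitsche extended this bound to symmetric graphs; see the accounts in \cite{KM,KZ}. The general inequality $R^2|\K|<\pi^2/2$ is the main theorem of Kalaj and Melentijevi\'c \cite{KM}. Recently Kalaj and Zhu \cite{KZ} strengthened it to
\begin{equation}\label{kz}
R^2W^2|\K|<\frac{\pi^2}{2},
\end{equation}
which settles the Nitsche--Hopf conjecture. The examples showing that these constants are sharp have $W=1$. This leaves the following question.

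\begin{problem}\label{prob}
For $W\ge1$, find the supremum $\Phi(W)$ of $R^2W^2|\K|$ over all minimal graphs of slope $W$ above a disk of radius $R$.
\end{problem}

A coefficient inequality of Bo\v zin and Melentijevi\'c \cite{BM}, together with an approximation theorem of Kalaj \cite{KALAJ}, gives a lower bound (see Subsection~\ref{prelim}). Thus the earlier results yield
\begin{equation}\label{known}
\frac{\pi^2}{4}\Big(1+\frac1{W^2}\Big)\le\Phi(W)\le\frac{\pi^2}{2}.
\end{equation}
Our main result is the following theorem.

\begin{theorem}\label{main}
Every minimal graph over a disk of radius $R$ satisfies, at the point above the center,
\begin{equation}\label{mainineq}
R^2W^2|\K|<\frac{\pi^2}{4}+\Big(\frac{\pi^2}{2}+1\Big)\frac1{W^2}-\Big(\frac{\pi^2}{4}+1\Big)\frac1{W^3}.
\end{equation}
The right-hand side equals $\Phi(W)$ for $W=1$, and equals $\Phi(W)+o(W^{-2})$ as $W\to\infty$. Hence none of the three coefficients can be improved while the preceding ones are kept, however the later ones are chosen.
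\end{theorem}

The right-hand side of \eqref{mainineq} decreases strictly from $\pi^2/2$ to $\pi^2/4$. So \eqref{mainineq} improves \eqref{kz} whenever the tangent plane at $\xi$ is not horizontal, by a factor that tends to $2$ for steep graphs.

As in \cite{FO,KM,KZ}, the proof passes through Scherk type surfaces. To state the intermediate results we need a definition.

\begin{definition}
Let $Q$ be an open quadrilateral with vertices on the unit circle and $0\in Q$. Assume that $Q$ is \emph{bicentric}, that is, it also has an incircle. A \emph{Scherk map} is a sense-preserving harmonic diffeomorphism $f=h+\bar g$ of the unit disk $\D$ onto such a $Q$ with three properties: $f(0)=0$; $f$ is the Poisson integral of a step function whose values on four consecutive arcs are the vertices of $Q$; and $g'/h'=q^2$ for a conformal automorphism $q$ of $\D$. The minimal graph over $Q$ that $f$ defines (see Subsection~\ref{prelim}) is a \emph{Scherk type surface}. Its $W$ and $\K$ are taken above the origin.
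\end{definition}

The first step is known. Part (a) below is due to Kalaj and Melentijevi\'c \cite{KM}, and part (b) to Kalaj \cite{KALAJ}.

\begin{theorem}\label{reduction}
{\rm(a)} For every minimal graph over $\D$ there is a Scherk type surface with the same slope and strictly larger $|\K|$.

{\rm(b)} The curvature of a Scherk type surface is a limit of curvatures of minimal graphs over $\D$ with the same slope.

In particular, $\Phi(W)$ is the supremum of $W^2|\K|$ over the Scherk type surfaces of slope $W$.
\end{theorem}

The next two theorems are new.

\begin{theorem}\label{estimate}
Put $\delta=4/\pi^2$. Every Scherk type surface satisfies
\[
W^2|\K|\le\frac{\pi^2}{4}\Big(1+\frac{2+\delta}{W^2}-\frac{1+\delta}{W^3}\Big).
\]
\end{theorem}

For $0\le\eps<1$, let $\theta$ be the unique root in $(0,\pi/2)$ of $\cos^2\eps\theta=(1+\sqrt{1-\eps^2})\sin^2\theta$, and put
\begin{equation}\label{kite}
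\Lambda_\eps=\cos\theta\cos\eps\theta+\eps\sin\theta\sin\eps\theta,\qquad
W_\eps=\frac{\Lambda_\eps}{\sqrt{1-\eps^2}\,\sin\theta\cos\eps\theta}.
\end{equation}

\begin{theorem}\label{extremal}
For every $W\ge1$ the value $\Phi(W)$ is attained by a Scherk type surface. Call its quadrilateral extremal.

{\rm(a)} There is $W_*>1$ such that each $W\in[1,W_*)$ equals $W_\eps$ for exactly one $\eps$, and
\[
\Phi(W)=\frac{\pi^2}{4\Lambda_\eps^2}=\frac{\pi^2}{2}\Big(1-\frac{4(2\pi-1)}{(\pi+2)^2}(W-1)+O\big((W-1)^2\big)\Big).
\]
Up to congruence, the only extremal quadrilateral is the kite with angles $\frac\pi2-\arcsin\eps$, $\frac\pi2$, $\frac\pi2+\arcsin\eps$, $\frac\pi2$.

{\rm(b)} We have
\[
\lim_{W\to\infty}W^2\Big(\Phi(W)-\frac{\pi^2}{4}\Big)=\frac{\pi^2}{2}+1.
\]
For all sufficiently large $W$, no extremal quadrilateral has an axis of symmetry.
\end{theorem}

We do not compute $W_*$. For intermediate slopes we have no closed formula for $\Phi$, only its description as a maximum over the explicit family of Section~\ref{family}.

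\subsection{Organization of the paper}
Subsection~\ref{prelim} expresses $W$ and $\K$ through the differential of a Scherk map, and Section~\ref{secred} derives Theorem~\ref{reduction} from the literature. In Section~\ref{family} we describe the Scherk type surfaces by means of a function $G$ of one variable, introduced by Kalaj and Zhu \cite{KZ}. They prove \eqref{kz} by bounding the sines in $G'$ from below by linear functions. We use instead a second order differential equation for $G$, and we estimate both singular values of the differential. This is done in Section~\ref{secest}, which proves Theorem~\ref{estimate}. Section~\ref{secext} proves Theorem~\ref{extremal}. The main result follows from these theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
After a translation and a dilation, the disk is $\D$. Theorem~\ref{reduction}(a) and Theorem~\ref{estimate} give \eqref{mainineq}. Theorem~\ref{extremal} gives $\Phi(1)=\pi^2/2$ and the behavior of $\Phi$ at infinity. The latter shows that the first two coefficients are optimal. The former then shows that the third one is.
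\end{proof}

\subsection{Harmonic mappings and Gaussian curvature}\label{prelim}
Let $f=h+\bar g$ be a univalent harmonic mapping of $\D$ with dilatation $g'/h'=q^2$, where $q:\D\to\D$ is holomorphic. Then $(f,\,2\operatorname{Im}\int_0^z h'q)$ parametrizes a minimal graph over $f(\D)$, and on it
\begin{equation}\label{EW}
W=\frac{1+|q|^2}{1-|q|^2},\qquad |\K|=\frac{4|q'|^2}{|h'|^2(1+|q|^2)^4};
\end{equation}
see \cite[Chapters 9 and 10]{DUREN}. For a Scherk map put
\[
\Lambda=\frac\pi4\big(|h'(0)|+|g'(0)|\big),\qquad
\lambda=\frac\pi4\big(|h'(0)|-|g'(0)|\big),\qquad
\mu=\frac{1-\Lambda^2}{\lambda^2}.
\]
Since $|q'(0)|=1-|q(0)|^2$, formulas \eqref{EW} become
\begin{equation}\label{mu}
W=\frac\Lambda\lambda,\qquad W^2|\K|=\frac{\pi^2}{4\Lambda^2}=\frac{\pi^2}{4}\Big(1+\frac{\mu}{W^2}\Big).
\end{equation}
Thus Theorem~\ref{estimate} says that
\begin{equation}\label{goal}
\mu\le2+\delta-\frac{1+\delta}{W}.
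\end{equation}
The inequality $|h'(0)|^2+|g'(0)|^2\le8/\pi^2$ of \cite{BM} says that $\mu\ge1$. This is the lower bound in \eqref{known}; we will not use it.

\section{Proof of Theorem~\ref{reduction}}\label{secred}

(a) By \cite[Theorem 1.4]{KM}, for every minimal graph over $\D$ with $F(0)=0$ and $F_{uv}(0)=0$ there is a Scherk type surface with the same unit normal and strictly larger $|\K|$ above the origin. (That its harmonic map is the Poisson integral of a step function is recorded in \cite[Section 2]{KM}.) A vertical translation and a rotation about the vertical axis achieve the two normalizations without changing $W$ or $\K$.

(b) We use the approximating family of \cite{KALAJ} and two published results.
\begin{itemize}
\item If $\omega$ is holomorphic in $\D$ and $\sup|\omega|<1$, then there is a harmonic diffeomorphism $f$ of $\D$ onto $\D$ with dilatation $\omega$, $f(0)=0$ and $f_z(0)>0$ (Hengartner and Schober \cite{HS}).
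\item If $\omega$ is a nonconstant finite Blaschke product, then at most one univalent harmonic mapping with dilatation $\omega$, $f(0)=0$ and $f_z(0)>0$ is the Poisson integral of a function $e^{i\chi(s)}$ with $\chi$ nondecreasing and $\chi(s+2\pi)=\chi(s)+2\pi$ (a special case of Bshouty, Lyzzaik and Weitsman \cite[Theorem 1]{BLW}).
\end{itemize}
Let $f$ be a Scherk map with dilatation $q^2$. Rotating the variable, we may assume $f_z(0)>0$. For $0<t<1$ let $f^t$ be the mapping given by the first result for $\omega(z)=q(tz)^2$. By \eqref{EW} it defines a minimal graph over $\D$ with the same slope as that of $f$.

Each $f^t$ is quasiconformal, so it extends to a homeomorphism of the closed disk. By Helly's theorem, along a sequence $t\to1$ the maps $f^t$ converge locally uniformly to the Poisson integral $f^*$ of a function $e^{i\chi}$ as above. Heinz's lemma \cite{HEINZ} bounds $f^t_z(0)$ below by a positive absolute constant. Hence $f^*_z(0)>0$ and $f^*$ has dilatation $q^2$. It is univalent by Hurwitz's theorem for sense-preserving harmonic mappings \cite[Chapter 1]{DUREN}. The second result gives $f^*=f$, and the curvatures converge by \eqref{EW}. \qed

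\section{The family of Scherk type surfaces}\label{family}

The function $G$ below, its monotonicity, the parameter domain and, in an equivalent form, the formula for $\Lambda$ are from \cite[Section 3]{KZ}, which builds on \cite{KM}. We also need $\lambda$ and several identities, so we give a direct derivation.

\subsection{Bicentric quadrilaterals}
Let $a_1,\dots,a_4$ be points of the unit circle in counterclockwise order, and let $\varphi_k$ be the interior angle of their quadrilateral at $a_k$. Indices are taken modulo $4$. Opposite angles are supplementary. After relabeling, rotating and possibly reflecting, we may therefore assume that $\varphi_1=\frac\pi2-\beta$ and $\varphi_2=\frac\pi2-\alpha$ with $0\le\alpha\le\beta<\frac\pi2$, and that
\[
a_1=e^{-i\alpha},\quad a_2=e^{i(\gamma+\beta)},\quad a_3=-e^{i\alpha},\quad a_4=-e^{i(\gamma-\beta)},\qquad 0<\gamma<\pi.
\]
For a Scherk map these operations do not change $\Lambda$ or $\lambda$; a reflection replaces $f(z)$ by $\overline{f(\bar z)}$. The arcs between consecutive vertices have lengths
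\begin{equation}\label{arcs}
\gamma+\alpha+\beta,\quad \pi-\gamma+\alpha-\beta,\quad \gamma-\alpha-\beta,\quad \pi-\gamma-\alpha+\beta.
\end{equation}
Put
\[
A=\cos\alpha,\quad B=\cos\beta,\quad \kappa=\sin\alpha,\quad \eps=\sin\beta,\quad E=1+AB,
\]
so that $B\le A$ and $\kappa\le\eps$. An incircle exists exactly when the two pairs of opposite sides have equal total length, that is, when $\sin\frac\gamma2\cos\frac{\alpha+\beta}2=\cos\frac\gamma2\cos\frac{\alpha-\beta}2$. This means that $\sqrt E\,e^{i\gamma/2}=\cos\frac{\alpha+\beta}2+i\cos\frac{\alpha-\beta}2$, or
\begin{equation}\label{gamma}
Ee^{i\gamma}=-\kappa\eps+i(A+B).
\end{equation}
Define
\[
x=\eps\Big(1+\frac{2\kappa^2}{A(A+B)}\Big),\qquad y=\kappa\Big(1+\frac{2\eps^2}{B(A+B)}\Big).
\]
Substitution of \eqref{gamma} shows that
\begin{equation}\label{balance}
Ax-i\kappa+e^{i\gamma}(By+i\eps)=0,\qquad e^{i\gamma}(B\kappa-i\eps)=A\eps+i\kappa.
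\end{equation}
The first identity gives $|Ax-i\kappa|=|By+i\eps|$. Its real part, taken before and after multiplication by $e^{-i\gamma}$, gives $Ax+By\cos\gamma=\eps\sin\gamma$ and $By+Ax\cos\gamma=\kappa\sin\gamma$. Hence
\begin{equation}\label{xy}
A^2(1-x^2)=B^2(1-y^2),\qquad (E-\kappa\eps)\,\frac{Ax+By}{A+B}=\kappa+\eps.
\end{equation}
In particular $1-x$ and $1-y$ have the same sign. Since $E-\kappa\eps>0$, this is also the sign of
\[
2\sqrt E\cos\frac{\gamma+\alpha+\beta}{2}=E-\kappa\eps-\kappa-\eps=(E-\kappa\eps)\frac{A(1-x)+B(1-y)}{A+B}.
\]
So $\gamma+\alpha+\beta<\pi$ if and only if $y<1$. In that case $\gamma\ge\pi/2$ gives $\alpha+\beta<\pi/2$, and all four numbers \eqref{arcs} lie in $(0,\pi)$. The bicentric quadrilaterals containing $0$ therefore correspond exactly to the pairs $0<B\le A\le1$ with $y<1$. We call these pairs \emph{admissible}.

For an admissible pair we write
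\[
r=\frac BA,\qquad \nu=\frac{r}{2-r},\qquad \eta=1-y^2,\qquad T=\frac{\kappa^2}{A^2}.
\]
Then $1-x^2=r^2\eta$ and $y\le x<1$. From $\eps^2/A^2=1+T-r^2$ we get
\begin{equation}\label{yT}
y^2=\frac{T}{\nu^2(1+T)}\Big(1+\frac{2T}{(1+r)(2-r)}\Big)^2,\qquad\text{whence}\qquad T\le\nu^2y^2,
\end{equation}
because $(1+r)(2-r)\le4$. For fixed $r$, this expression for $y^2$ increases from $0$ to $\infty$ with $T$. So $(r,y)\in(0,1]\times[0,1)$ are continuous coordinates on the admissible set. The quadrilateral has an axis of symmetry exactly when $y=0$ (a kite) or $r=1$ (an isosceles trapezoid).

\subsection{Explicit calculation of $\Lambda$ and $\lambda$}
The real solutions of $\sum\theta_k=\pi$, $\sum\theta_ka_k=0$ form a line. By \eqref{balance} it is given by
\[
2\theta_1=\tfrac\pi2+\psi+X,\quad 2\theta_2=\tfrac\pi2-\psi+Y,\quad 2\theta_3=\tfrac\pi2+\psi-X,\quad 2\theta_4=\tfrac\pi2-\psi-Y,
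\]
where $\psi\in\mathbb R$ and
\[
X=\frac{\pi x}{2}-\eps\psi,\qquad Y=\frac{\pi y}{2}+\kappa\psi.
\]
Let $I$ be the open interval of those $\psi$ for which all $\theta_k$ are positive. It contains $0$. On $I$ we have $|\psi|<\pi/2$, and $\theta_k<\pi/2$ by the triangle inequality. As $x\ge\eps$ and $y\ge\kappa$, it follows that $0\le X,Y<\pi/2$ on $I$. Put
\[
G(\psi)=A(\cos X+\sin\psi)-B(\cos Y-\sin\psi),\qquad \sigma(\psi)=\cos X+\cos Y.
\]
Then
\[
G'(\psi)=(A+B)\cos\psi+A\eps\sin X+B\kappa\sin Y>0\qquad(\psi\in I).
\]

\begin{proposition}\label{formulas}
For every admissible pair there is a Scherk map onto the corresponding quadrilateral. The function $G$ has a unique zero $\psi_0\in I$, and every such map satisfies
\begin{equation}\label{Ll}
\Lambda=\frac{G'(\psi_0)}{2\sqrt E},\qquad \lambda=\frac{AB\,\sigma(\psi_0)}{2\sqrt E}.
\end{equation}
\end{proposition}

\begin{proof}
Let $J_k=a_{k+1}-a_k$. Let $b_1,\dots,b_4$ be points of the unit circle in counterclockwise order, and let $f=h+\bar g$ be the Poisson integral of the function equal to $a_k$ on the arc from $b_{k-1}$ to $b_k$. Then $f$ is a diffeomorphism onto the quadrilateral (see \cite{SS} or \cite[Chapters 3 and 4]{DUREN}), and
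\begin{equation}\label{hg}
h'(z)=\frac1{2\pi i}\sum_k\frac{J_k}{b_k-z},\qquad g'(z)=\frac1{2\pi i}\sum_k\frac{\overline{J_k}}{b_k-z}.
\end{equation}

\emph{Existence.} The points $\zeta_k=(-1)^k\overline{J_k}/|J_k|$ satisfy $\zeta_k=e^{i\varphi_k}\zeta_{k-1}$, so we may choose $b_k=\zeta_k$. Then
\[
2\pi i\,(g'-z^2h')=z\sum J_k+\sum(-1)^k|J_k|=0.
\]
Precomposition with an automorphism of $\D$ that sends $0$ to $f^{-1}(0)$ gives a Scherk map.

\emph{The zero of $G$.} Now let $f$ be any Scherk map onto the quadrilateral, and let $2\theta_k$ be the length of its $k$-th arc. Since $f(0)=0$, these $\theta_k$ correspond to some $\psi_0\in I$. In the rest of the proof all functions of $\psi$ are evaluated at $\psi_0$.

The residues in \eqref{hg} give $q(b_k)^2=\zeta_k^2$. So $q$ maps the $k$-th arc onto an arc of length $\varphi_k$ or $\varphi_k+\pi$. The second case cannot occur, because $\sum\varphi_k=2\pi$. Invariance of the cross-ratio under $q$ gives
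\[
\frac{\cos X+\sin\psi_0}{\cos Y-\sin\psi_0}=\frac{\sin\theta_1\sin\theta_3}{\sin\theta_2\sin\theta_4}
=\frac{\sin\frac{\varphi_1}2\sin\frac{\varphi_3}2}{\sin\frac{\varphi_2}2\sin\frac{\varphi_4}2}=\frac BA.
\]
Thus $G(\psi_0)=0$, and the zero is unique because $G'>0$. With $H=\sigma/(A+B)$ we have
\begin{equation}\label{H}
\cos X+\sin\psi_0=BH,\qquad \cos Y-\sin\psi_0=AH.
\end{equation}

\emph{The value of $\lambda$.} Write $z_1\times z_2=\operatorname{Im}(\bar z_1z_2)$ and $\Gamma=2AB(A+B)/E$. By \eqref{arcs} and \eqref{gamma},
\[
|J_4J_1|=2\big(\sin(\gamma+\alpha)+\sin\beta\big)=\frac{2A(A+B)(1+\eps)}{E}.
\]
The same calculation at the other vertices shows that, for $k=1,2,3,4$ in turn,
\begin{equation}\label{cross}
J_{k-1}\times J_k=|J_{k-1}J_k|\sin\varphi_k=\Gamma(1+\eps),\ \ \Gamma(1+\kappa),\ \ \Gamma(1-\eps),\ \ \Gamma(1-\kappa).
\end{equation}
On the Riemann sphere, $h'dz$ and $q^2h'dz=g'dz$ have poles only at the $b_k$. So $h'dz$ has a double zero at the pole of $q$, and the only poles of $h'q'dz^2$ are simple poles at the $b_k$. Hence
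\[
h'q'=\frac{M}{\prod_k(z-b_k)},\qquad |M|=|h'(0)q'(0)|=\frac{4\lambda}{\pi}.
\]
Taking residues, we find $|J_kq'(b_k)|\prod_{j\ne k}|b_k-b_j|=8\lambda$. We multiply these identities for $k=4$ and $k=1$, and use
\begin{gather*}
|q'(b_4)q'(b_1)|\,|b_1-b_4|^2=|q(b_1)-q(b_4)|^2=2(1-\eps),\\
|b_1-b_2|\,|b_3-b_4|=4\sin\theta_2\sin\theta_4=2AH,\\
|b_1-b_3|\,|b_2-b_4|=4\cos\tfrac{X-Y}2\cos\tfrac{X+Y}2=2\sigma.
\end{gather*}
The result is $64\lambda^2=8|J_4J_1|(1-\eps)AH\sigma=16A^2B^2\sigma^2/E$, as claimed.

\emph{The value of $\Lambda$.} By \eqref{hg},
\[
16\Lambda\lambda=\pi^2\big(|h'(0)|^2-|g'(0)|^2\big)=\sum_{j<k}(J_j\times J_k)(b_j\times b_k).
\]
From $\sum J_k=0$ and \eqref{cross} we get $J_1\times J_3=\Gamma(\eps-\kappa)$ and $J_2\times J_4=\Gamma(\eps+\kappa)$. Therefore, by \eqref{H},
\begin{align*}
16\Lambda\lambda/\Gamma&=(1+\eps)\cos(\psi_0+X)+(1-\eps)\cos(\psi_0-X)+(1+\kappa)\cos(\psi_0-Y)\\
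&\quad+(1-\kappa)\cos(\psi_0+Y)+(\eps-\kappa)\sin(X-Y)+(\eps+\kappa)\sin(X+Y)\\
&=2\sigma\cos\psi_0+2\eps\sin X(\cos Y-\sin\psi_0)+2\kappa\sin Y(\cos X+\sin\psi_0)=2HG'.
\end{align*}
So $\Lambda\lambda=AB\sigma G'/(4E)$, which completes the proof of \eqref{Ll}.
\end{proof}

By the implicit function theorem, $\psi_0$, $\Lambda$ and $\lambda$ depend continuously on the admissible pair.

\section{Curvature of Scherk type surfaces and the proof of Theorem~\ref{estimate}}\label{secest}

The zero $\psi_0$ is not explicit. We will estimate $\Lambda$ and $\lambda$ in terms of the data at $\psi=0$, namely
\[
c_1=\cos\frac{\pi x}2,\quad c_2=\cos\frac{\pi y}2,\quad s_1=\sin\frac{\pi x}2,\quad s_2=\sin\frac{\pi y}2,
\]
and the combinations
\[
w=\frac{Ac_1}{Bc_2},\qquad p_1=A(s_1-x),\qquad p_2=B(s_2-y),\qquad \Pi=E(p_1^2+p_2^2)-2\kappa\eps p_1p_2.
\]

\subsection{Estimates at $\psi=0$}

\begin{lemma}\label{elem}
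For every admissible pair,
\begin{gather}
c_2\le\eta,\qquad r\Big(1-\frac{\eta(1-r^2)}4\Big)\le w\le r,\label{w}\\
0\le p_1\le\tfrac2\pi Bc_2\,xw,\qquad 0\le p_2\le\tfrac2\pi Bc_2\,y,\label{p}\\
\Pi\le\delta\,(ABc_2)^2(1+r)(y^2+x^2w^2).\label{Pi}
\end{gather}
\end{lemma}

\begin{proof}
For $0\le s<1$ let
\[
C(s)=\frac{\cos\frac{\pi s}2}{1-s^2}=\prod_{j\ge1}\Big(1-\frac{s^2}{(2j+1)^2}\Big),\qquad
L(s)=\frac{\sin\frac{\pi s}2-s}{1-s^2}=\int_0^{\pi/2}\sin s\tau\,\cos\tau\,d\tau.
\]
Then $c_2=\eta C(y)\le\eta$ and $w=rC(x)/C(y)\le r$. Moreover
\[
\frac{C(x)}{C(y)}=\prod_{j\ge1}\Big(1-\frac{x^2-y^2}{(2j+1)^2-y^2}\Big)\ge1-\sum_{j\ge1}\frac{x^2-y^2}{4j(j+1)}=1-\frac{\eta(1-r^2)}4.
\]
This proves \eqref{w}.

The function $(1-\tau\cot\tau)/\tau^2=\sum_{j\ge1}2/(j^2\pi^2-\tau^2)$ increases on $(0,\pi/2]$ to the value $\delta$. So
\[
\frac{d}{d\tau}\Big(\frac{\sin\tau}{\tau}-\delta\cos\tau\Big)=\Big(\delta-\frac{1-\tau\cot\tau}{\tau^2}\Big)\sin\tau\ge0,
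\]
and $\frac{\sin\tau}{\tau}-\delta\cos\tau\le\frac2\pi$ on this interval. With $\tau=\pi s/2$ this reads $\sin\frac{\pi s}2-s\le\frac2\pi s\cos\frac{\pi s}2$. Together with $L\ge0$, this gives \eqref{p}.

Finally, $p_1=B\eta\,rL(x)$ and $p_2=B\eta L(y)$. The integral shows that $L(s)$ increases and $L(s)/s$ decreases. Since $\alpha\le\beta$ and $\alpha+\beta<\pi/2$, we have $\sin2\alpha\le\sin2\beta$, that is, $\kappa\le r\eps$. Hence $\kappa p_2\le\eps p_1$. The definitions of $x$ and $y$ give $\kappa x\le\eps y$, so $\kappa L(x)\le\eps L(y)$ and $\kappa p_1\le\eps p_2$. It follows that $\kappa(p_1^2+p_2^2)\le2\eps p_1p_2$. Thus
\[
\Pi\le(E-\kappa^2)(p_1^2+p_2^2)=A^2(1+r)(p_1^2+p_2^2),
\]
and \eqref{Pi} follows from \eqref{p}.
\end{proof}

\subsection{Estimates at the zero $\psi_0$}

\begin{lemma}\label{local}
We have $\psi_0\ge0$, and on $[0,\psi_0]$
\begin{equation}\label{path}
A\cos X+(A+B)\sin\psi\le B\cos Y\le Bc_2.
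\end{equation}
Moreover,
\begin{equation}\label{Wsigma}
\frac1W\le\nu\eta,\qquad \sigma(\psi_0)\ge c_2Z,\quad\text{where}\quad Z=1+rw+\tfrac12A^2r(1-r)(1-w).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{w}, $G(0)=-Bc_2(1-w)\le0$. So $\psi_0\ge0$ and $G\le0$ on $[0,\psi_0]$. Since $Y$ is nondecreasing, this gives \eqref{path}. In particular $\cos X\le\cos Y$ and $\cos X\le r\eta\le\sqrt{1-x^2}$. Therefore
\begin{equation}\label{sines}
\sin X\ge x\ge\eps,\qquad \sin X\ge\sin Y\ge y\ge\kappa\qquad\text{on }[0,\psi_0].
\end{equation}

As $A\eps^2+B\kappa^2=(A+B)(1-AB)$, we obtain $G'(\psi_0)\ge(A+B)(2-AB)\cos\psi_0$. By \eqref{H},
\[
AH\le c_2-\sin\psi_0\le c_2-(1-\cos\psi_0)\le c_2\cos\psi_0.
\]
Using $AB\le B\le r$ and $c_2\le\eta$, we conclude that
\[
W=\frac{G'(\psi_0)}{AB(A+B)H}\ge\frac{2-AB}{Bc_2}\ge\frac1{\nu\eta}.
\]

Next, by \eqref{sines}, on $[0,\psi_0]$ we have
\begin{align*}
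2\sigma'-(A-B)G'&=(E+\kappa^2)\eps\sin X-(E+\eps^2)\kappa\sin Y-(\eps^2-\kappa^2)\cos\psi\\
&\ge(\eps-\kappa)\big((E-\kappa\eps)\sin X-\eps-\kappa\big).
\end{align*}
This is nonnegative by \eqref{xy}, because $\sin X\ge x\ge y$. Integration gives $\sigma(\psi_0)\ge c_1+c_2+\frac12(A-B)|G(0)|=c_2Z$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{energy}
Let $V(\psi)=A\cos Y-B\cos X$. There is $\psi_1\in[0,\psi_0]$ such that
\begin{equation}\label{exact}
\begin{split}
4E(1-\Lambda^2)=\Pi&+B^2c_2^2\big((E+\eps^2)w^2+E+\kappa^2-(1-w)^2\big)\\
&+2AB^2c_2(1-w)V(\psi_1).
\end{split}
\end{equation}
Consequently $\mu\le N/Z^2$, where
\begin{equation}\label{N}
N=2+r+(1+r+r^2)w^2-2r^2w+T(1+w)^2+\delta(1+r)(y^2+x^2w^2).
\end{equation}
\end{lemma}

\begin{proof}
Differentiation shows that
\[
G''+G=-AB\,V.
\]
Multiply by $2G'>0$ and integrate over $[0,\psi_0]$. By the mean value theorem for integrals, there is $\psi_1\in[0,\psi_0]$ with
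\begin{equation}\label{int}
4E\Lambda^2=G'(\psi_0)^2=G'(0)^2+G(0)^2-2AB\,V(\psi_1)|G(0)|.
\end{equation}

To compute $G'(0)^2$, put $m=A\eps s_1+B\kappa s_2$. By \eqref{gamma} and \eqref{balance},
\begin{align*}
\Pi&=E|p_1+e^{i\gamma}p_2|^2=E\big|As_1-i\kappa+e^{i\gamma}(Bs_2+i\eps)\big|^2\\
&=E(2-A^2c_1^2-B^2c_2^2)+2\kappa^2\eps^2-2AB\kappa\eps s_1s_2-2(A+B)m.
\end{align*}
On the other hand,
\[
G'(0)^2=(A+B)^2+2(A+B)m+A^2\eps^2(1-c_1^2)+B^2\kappa^2(1-c_2^2)+2AB\kappa\eps s_1s_2.
\]
We add these identities and use $(A+B)^2+A^2\eps^2+B^2\kappa^2+2\kappa^2\eps^2=2E$. This gives
\[
4E-G'(0)^2=\Pi+A^2(E+\eps^2)c_1^2+B^2(E+\kappa^2)c_2^2.
\]
Together with \eqref{int}, $Ac_1=Bc_2w$ and $|G(0)|=Bc_2(1-w)$, this proves \eqref{exact}.

Since $V'=-A\kappa\sin Y-B\eps\sin X\le0$, we have $V(\psi_1)\le V(0)=Ac_2(1-r^2w)$. Insert this and \eqref{Pi} in \eqref{exact}, and use
\[
\frac1{A^2}=1+T,\qquad \frac E{A^2}=1+T+r,\qquad \frac{\eps^2}{A^2}=1+T-r^2.
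\]
We obtain $4E(1-\Lambda^2)\le(ABc_2)^2N$. By \eqref{Ll} and \eqref{Wsigma}, $4E\lambda^2\ge(ABc_2)^2Z^2$. As $N>0$, the lemma follows.
\end{proof}

\subsection{Reduction to two polynomial inequalities}

\begin{proof}[Proof of Theorem~\ref{estimate}]
By Lemma~\ref{energy} and the bound $1/W\le\nu\eta$, inequality \eqref{goal} follows once we show that
\begin{equation}\label{last}
N\le\big(2+\delta-(1+\delta)\nu\eta\big)Z^2.
\end{equation}
By \eqref{w}, $w\in[3r/4,r]$, and on this interval the expression \eqref{N} increases with $w$. We replace $w$ by $r$ and use $T\le\nu^2(1-\eta)$ from \eqref{yT}. This gives
\[
N\le N_1(\eta):=2+r+r^2-r^3+r^4+(1+r)^2\nu^2(1-\eta)+\delta(1+r)\big(1+r^2-\eta(1+r^4)\big).
\]

To estimate $Z$, note that $(3+r^2)(2-r)^2\ge2(1+r)(2-r)\ge4$. So $rw\ge r^2(3+r^2)/4\ge\nu^2\ge T$, that is, $A^2(1+rw)\ge1$. Hence, by \eqref{w},
\[
Z^2\ge(1+rw)^2+r(1-r)^2\ge P_0-\eta P_1,
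\]
where $P_0=1+r+r^3+r^4$ and $P_1=\frac12r^2(1-r^4)$. The first factor on the right of \eqref{last} is positive. Multiplying out and dropping the nonnegative term in $\eta^2$, we see that it suffices to prove
\[
\Delta(\eta):=(2+\delta)P_0-\eta\big((1+\delta)\nu P_0+(2+\delta)P_1\big)-N_1(\eta)\ge0\qquad(0\le\eta\le1).
\]
The function $\Delta$ is affine, so only the endpoints need to be checked. We use $\frac25<\delta<\frac12$.

\emph{The case $\eta=0$.} Since $(1+3r)(2-r)\ge2(1+r)$, we have $(1+r)\nu\le r(1+3r)/2$. Therefore
\[
\Delta(0)=r-r^2+3r^3+r^4-(1+r)^2\nu^2-\delta r^2(1-r^2)\ge\tfrac14\,r(1-r)(4-3r+3r^2)\ge0.
\]

\emph{The case $\eta=1$.} Here
\[
\Delta(1)=(1+\delta)(1-\nu)P_0-(1+2r^2-2r^3-r^6)-\delta\big(P_1+r^2(1+r)(1-r^2)\big).
\]
As $1-\nu=2(1-r)/(2-r)$, this can be written as $(2-r)\Delta(1)=(1-r)\big(U_1+\frac\delta2U_2\big)$, with
\[
U_1=r-5r^2+3r^3+r^4-r^5+r^6,\qquad U_2=4+4r-6r^2-3r^3+3r^4+r^5+r^6.
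\]
We have $U_2\ge2-3r^3(1-r)>0$. Since $\delta/2>1/5$, it remains to check that $5U_1+U_2\ge0$. By the inequality of arithmetic and geometric means,
\begin{align*}
5U_1+U_2&=4+9r-31r^2+12r^3+r^4(8-4r+6r^2)\\
&\ge(9r+12r^3)+(4+7r^4)-31r^2\ge\big(2\sqrt{108}+2\sqrt{28}-31\big)r^2.
\end{align*}
This is positive, because $2\sqrt{108}>20.7$ and $2\sqrt{28}>10.5$. The proof is complete.
\end{proof}

\section{Extremal quadrilaterals and the proof of Theorem~\ref{extremal}}\label{secext}

We first compute the kites. Here $A=1$, $\kappa=y=Y=0$ and $x=\eps$. Put $\theta=\theta_2\in(0,\pi/2)$, so that $\psi=\frac\pi2-2\theta$ and $X=2\eps\theta$. Then
\[
G=2(\cos^2\eps\theta-E\sin^2\theta),\qquad G'=E\sin2\theta+\eps\sin2\eps\theta,\qquad \sigma=2\cos^2\eps\theta.
\]
At the zero of $G$ we have $\cos\eps\theta=\sqrt E\sin\theta$, and \eqref{Ll} gives $\Lambda=\Lambda_\eps$ and $W=W_\eps$, as defined in \eqref{kite}. The square, $\eps=0$, has slope $1$, and $W_\eps\to\infty$ as $\eps\to1$ by \eqref{Wsigma}. So every slope occurs among the kites.

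By \eqref{Wsigma}, the admissible pairs of a given slope $W$ form a closed subset of the compact set $\{(r,y):\nu\eta\ge1/W\}$. Hence $\Phi(W)$ is attained. By \eqref{mu}, the extremal pairs are those that minimize $\Lambda$, or equivalently maximize $\mu$.

\subsection{Small slopes}
If $W\to1$, then $\nu\eta\to1$ by \eqref{Wsigma}, so $(A,B)\to(1,1)$ by \eqref{yT}. We may therefore work near the square.

The functions $\cos X$, $\cos Y$, $\eps\sin X$ and $\kappa\sin Y$ involve $\kappa$ and $\eps$ only through $\kappa^2=1-A^2$ and $\eps^2=1-B^2$. They are analytic in $(A,B,\psi)$ in a full neighborhood of $(1,1,0)$, and at this point $G=0$ and $G'=2$. So $\psi_0$ and the expressions \eqref{Ll} extend analytically to a full neighborhood of $(A,B)=(1,1)$. There we use the coordinates
\[
t=1-AB,\qquad d=A-B.
\]
The substitution $(A,B,\psi)\mapsto(B,A,-\psi)$ changes the sign of $G$ and preserves $G'$ and $\sigma$. Thus $\psi_0$ is odd in $d$, while $\Lambda$ and $\lambda$ are analytic functions of $(t,d^2)$. We compute their linear parts along the two axes, writing $n=\pi/2$.

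On the axis $d=0$ we have $\psi_0=0$, $\kappa^2=\eps^2=t$ and $X=Y=n\kappa/A^2$. Hence
\[
G'(\psi_0)=2+(2n-1)t+O(t^2),\qquad AB\,\sigma(\psi_0)=2-(n^2+2)t+O(t^2),\qquad E=2-t.
\]

On the axis $t=0$ we have $E=2$, $\kappa^2=-Ad$, $\eps^2=Bd$ and $A+B=\sqrt{4+d^2}$. The linear part of $G$ in $(\psi,d)$ is $2\psi+(1-n^2)d$, so $\psi_0=\frac12(n^2-1)d+O(d^3)$. With $l=n+\frac12(n^2-1)$, at $\psi_0$ we get
\[
X/\eps=n-ld+O(d^3),\qquad Y/\kappa=n+ld+O(d^3).
\]
Expanding the sines and cosines, we find
\begin{align*}
G'(\psi_0)&=2+\Big(\frac{1-(n^2-1)^2}{4}-2l-\frac{n^3}3\Big)d^2+O(d^4),\\
\sigma(\psi_0)&=2+\Big(\frac{n^2}2+2nl+\frac{n^4}{12}\Big)d^2+O(d^4).
\end{align*}

Therefore, up to terms of second order in $(t,d^2)$,
\[
\sqrt2\,\Lambda=1+k_1t-k_2d^2,\qquad \sqrt2\,\lambda=1-k_3t+k_4d^2,
\]
where
\begin{align*}
k_1&=n-\frac14=1.320\ldots,& k_2&=\frac{n^4}8+\frac{n^3}6+\frac{n^2}4+n-\frac12=3.094\ldots,\\
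k_3&=\frac{n^2}2+\frac34=1.983\ldots,& k_4&=\frac{n^4}{24}+\frac{n^3}2+\frac{5n^2}4-\frac n2=4.490\ldots.
\end{align*}
To the same order, $W=1+(k_1+k_3)t-(k_2+k_4)d^2$. Put $\rho=\kappa^2\eps^2=t^2-d^2$. Then $(W,\rho)$ can replace $(t,d^2)$ as local analytic coordinates, and
\begin{equation}\label{expansion}
\sqrt2\,\Lambda=1+\frac{k_1}{k_1+k_3}(W-1)+\frac{k_2k_3-k_1k_4}{k_1+k_3}\,\rho+O\big((W-1)^2+\rho^2\big).
\end{equation}
Now $k_2k_3>3.09\cdot1.98>6>1.33\cdot4.5>k_1k_4$. So $\partial\Lambda/\partial\rho>0$ in a rectangle around $(W,\rho)=(1,0)$.

Admissible pairs have $\rho\ge0$, with equality exactly for the kites. Hence, for $W$ close to $1$, there is only one kite of slope $W$, and it is the only minimizer of $\Lambda$. Since $2k_1/(k_1+k_3)=4(2\pi-1)/(\pi+2)^2$, formulas \eqref{mu} and \eqref{expansion} prove part (a).

\subsection{Large slopes}
Fix $y\in[0,1)$ and let $r\to0$. By \eqref{yT}, the numbers $A$, $E$ and $\eps$ tend to $1$, while $B$ and $\kappa$ tend to $0$. Also $w\to0$ and $p_1=o(B)$, by \eqref{w} and \eqref{p}. By \eqref{path}, $\psi_0\to0$, and uniformly on $[0,\psi_0]$ we have $\cos X\to0$ and $\cos Y\to c_2$. So $\sigma(\psi_0)$ and $V(\psi_1)$ both tend to $c_2$. Dividing \eqref{exact} by $4E\lambda^2=A^2B^2\sigma(\psi_0)^2$, we obtain
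\begin{equation}\label{limit}
\lim_{r\to0}\mu=2+\bigg(\frac{\sin\frac{\pi y}2-y}{\cos\frac{\pi y}2}\bigg)^2.
\end{equation}

For fixed $y$, the slope is a continuous function of $r\in(0,1]$, and it tends to $\infty$ as $r\to0$ by \eqref{Wsigma}. So it takes every large value, and $W\to\infty$ forces $r\to0$. Let $\mu^*(W)$ be the maximum of $\mu$ at slope $W$. Then $\liminf_{W\to\infty}\mu^*(W)$ is at least the right-hand side of \eqref{limit}, which tends to $2+\delta$ as $y\to1$. Together with \eqref{goal}, this gives
\[
\lim_{W\to\infty}\mu^*(W)=2+\delta.
\]
By \eqref{mu}, this is the limit stated in part (b).

It remains to exclude the symmetric quadrilaterals. For the kites $y=0$, so $\mu\to2$ as $W\to\infty$ by \eqref{limit}. For the trapezoids $r=w=1$, $x=y$ and $Z=2$, so Lemma~\ref{energy} gives $\mu\le1+T+\delta y^2$. Here $T(1+T)=y^2<1$ by \eqref{yT}, whence
\[
\mu<\frac{1+\sqrt5}{2}+\delta.
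\]
Both $2$ and $\frac{1+\sqrt5}2+\delta$ are smaller than $2+\delta$. So neither family contains an extremal quadrilateral when $W$ is large. This finishes the proof of Theorem~\ref{extremal}. \qed

\begin{thebibliography}{99}

\bibitem{BM} V. Bo\v zin and P. Melentijevi\'c, \emph{Reverse Heinz type inequality, Mather beta function and coefficient estimates}, arXiv:2609.07864 (2026).

\bibitem{BLW} D. Bshouty, A. Lyzzaik and A. Weitsman, \emph{Uniqueness of harmonic mappings with Blaschke dilatations}, J. Geom. Anal. \textbf{17} (2007), 41--47.

\bibitem{DUREN} P. Duren, \emph{Harmonic mappings in the plane}, Cambridge University Press, Cambridge, 2004.

\bibitem{FO} R. Finn and R. Osserman, \emph{On the Gauss curvature of non-parametric minimal surfaces}, J. Analyse Math. \textbf{12} (1964), 351--364.

\bibitem{HEINZ} E. Heinz, \emph{\"Uber die L\"osungen der Minimalfl\"achengleichung}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. (1952), 51--56.

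\bibitem{HS} W. Hengartner and G. Schober, \emph{Harmonic mappings with given dilatation}, J. London Math. Soc. (2) \textbf{33} (1986), 473--483.

\bibitem{HOPF} E. Hopf, \emph{On an inequality for minimal surfaces $z=z(x,y)$}, J. Rational Mech. Anal. \textbf{2} (1953), 519--522.

\bibitem{KALAJ} D. Kalaj, \emph{On a sharp form of curvature conjecture for minimal graphs}, arXiv:2508.16928 (2025).

\bibitem{KM} D. Kalaj and P. Melentijevi\'c, \emph{Gaussian curvature conjecture for minimal graphs}, Duke Math. J. \textbf{175} (2026); arXiv:2111.14687.

\bibitem{KZ} D. Kalaj and J.-F. Zhu, \emph{The Nitsche--Hopf conjecture for minimal graphs}, arXiv:2605.10140 (2026).

\bibitem{SS} T. Sheil-Small, \emph{On the Fourier series of a step function}, Michigan Math. J. \textbf{36} (1989), 459--475.

\end{thebibliography}

\end{document}
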